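\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Example}{Example}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\tab}{\mathsf{Tab}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\CT}{\mathsf{CT}}

\begin{document}

\title[Quasistaircases and permutations with one descent]
{Singular Macdonald Polynomials, Quasistaircases\\ and Permutations with One Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33D52, 20C08, 05E10}

\begin{abstract}
Colmenarejo and Dunkl proved that the nonsymmetric Macdonald polynomials
attached to a quasistaircase partition can be specialized at $q^mt^n=1$, and
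that they then span an irreducible Hecke algebra module annihilated by the Dunkl
operators. We give a short elementary proof, valid for all quasistaircases and
all the parameter values in their theorem. Their reduction to extremal tableaux
and their analysis of critical pairs are replaced by a single statement about
lists of the boxes of a Ferrers diagram. It rests on the following fact: if a
permutation preserves residues modulo $n$ and has exactly one descent, then it
falls by at least $n$ at that descent.
\end{abstract}

\maketitle

\section{Introduction}

The nonsymmetric Macdonald polynomials $M_\alpha$ in $N$ variables diagonalize
the Cherednik operators, and the Hecke algebra $\mathcal H_N(t)$ acts on them by
explicit formulas. They depend rationally on two parameters $q$ and $t$. When a
relation $q^mt^n=1$ is imposed, some of them have poles. A few of the others
become \emph{singular}, which means that every Dunkl operator annihilates them.

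Colmenarejo and Dunkl~\cite{CD} constructed a large family of such polynomials.
Throughout the paper we fix integers $m,d,K\geq1$, $n\geq2$ and
$1\leq\nu_K\leq n-1$, and put
\[
\tau=\big(dn-1,(n-1)^{K-1},\nu_K\big),\qquad N=|\tau|.
\]
With $g=\gcd(m,n)$, the special value of $(q,t)$ is
\[
\varpi=\big(\omega u^{-n/g},u^{m/g}\big),
\]
where $\omega^{m/g}$ is a primitive $g$th root of unity and $u$ is neither zero
nor a root of unity. Let $\tab_\tau$ be the set of reverse standard Young
tableaux of shape $\tau$. The \emph{label} of $\bS\in\tab_\tau$ is the
composition $\alpha(\bS)$ whose $i$th entry is $0$ if $i$ lies in the first row
of $\bS$, and $(d+r-2)m$ if $i$ lies in row $r\geq2$. The labels are
rearrangements of one partition, called a \emph{quasistaircase}. For instance,
$m=1$, $n=3$ and $\tau=(5,2)$ give the quasistaircase $(2,2,0^5)$ and the
relation $qt^3=1$.

\begin{Theorem}[{Colmenarejo--Dunkl \cite[Theorem 1.1]{CD}}]\label{main}
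The polynomials $M_{\alpha(\bS)}$, $\bS\in\tab_\tau$, have no poles at $\varpi$.
Their specializations at $\varpi$ form a basis of isotype $\tau$, and each of
them is singular.
\end{Theorem}

The analogous singular Jack polynomials were constructed and classified by
Dunkl~\cite{D04,D05}; see \cite[Theorem~4.1]{G} for the submodules that they
generate. Rectangular labels were studied by Dunkl and Luque~\cite{DL15}, and the
connection with highest weight polynomials is developed in~\cite{CDL}. For $d=1$,
the absence of poles in $M_{\alpha(\bS)}$ is a case of Kasatani's theorem on the
wheel condition \cite[Theorem~1.1]{Ka}. Recently Carr\'e, Goncalves and
Luque~\cite{CGL} proved the absence of poles for staircases by following
denominators through the Yang--Baxter graph. In addition to allowing every $d$,
the proof of Theorem~\ref{main} has to control the labels of certain tableaux
that are not standard.

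We keep the outer strategy of~\cite{CD}, which also appears in~\cite{D20}. One
excludes poles for the standard tableaux and for those obtained from them by one
exchange in a column, and then specializes the generic formulas for the Hecke
action. Excluding poles by separating spectral vectors is also a known device
\cite{D04,Ka,CD}. Nearly all of the work in~\cite{CD} goes into the separation
itself. There the tableaux are first moved to extremal ones by steps that preserve
the presence of poles, and then the critical pairs of the extremal labels are
determined by a long case analysis \cite[Sections~4--6]{CD}. Our contribution is
to replace both stages by Proposition~\ref{rigid}, whose proof takes about half a
page and covers all the tableaux at once. Apart from the seminormal form of the
Hecke algebra modules, the only results we quote are the basic properties of
$M_\alpha$ for generic parameters.

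Section~\ref{background} fixes the notation and states these properties.
Section~\ref{labels} computes the spectral vectors of the labels at $\varpi$. In
Section~\ref{isolation} we state the separation result and deduce
Theorem~\ref{main} from it. Section~\ref{lists} contains the new argument, and
Section~\ref{conclusion} closes with some remarks and an example.

\section{Background}\label{background}

Our conventions agree with those of~\cite{CD}. In particular, operators act on
the right.

\subsection{Combinatorics}

A \emph{composition} is a sequence $\alpha$ of exactly $N$ nonnegative integers.
We write $\alpha^+$ for its nonincreasing rearrangement and $\alpha s_i$ for the
result of exchanging $\alpha_i$ and $\alpha_{i+1}$. For distinct compositions of
the same size, $\alpha\succ\beta$ means that
$\alpha_1+\dots+\alpha_j\geq\beta_1+\dots+\beta_j$ for all $j$. The partial order
$\alpha\rhd\beta$ means that either $\alpha^+\succ\beta^+$, or $\alpha^+=\beta^+$
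and $\alpha\succ\beta$.

The \emph{sorting sequence} $k_1,\dots,k_N$ of $\alpha$ is the ordering of
$1,\dots,N$ determined by
\begin{equation}\label{sort}
\alpha_{k_1}\leq\dots\leq\alpha_{k_N},\qquad
k_p>k_{p+1}\ \text{ whenever }\ \alpha_{k_p}=\alpha_{k_{p+1}}.
\end{equation}
The \emph{spectral vector} $\zeta_\alpha$ is given by
\begin{equation}\label{spec}
\zeta_\alpha(k_p)=q^{\alpha_{k_p}}t^{p-1},\qquad 1\leq p\leq N.
\end{equation}
This is the usual formula $\zeta_\alpha(i)=q^{\alpha_i}t^{N-r_\alpha(i)}$,
because the rank function
$r_\alpha(i)=\#\{j\colon\alpha_j>\alpha_i\}+\#\{j\leq i\colon\alpha_j=\alpha_i\}$
takes the value $N+1-p$ at $k_p$.

The Ferrers diagram of $\tau$ consists of the boxes $(r,c)$ with
$1\leq c\leq\tau_r$, where the row $r=1$ is drawn at the bottom. The
\emph{content} of $(r,c)$ is $c-r$. The \emph{reading order} runs through the
rows from bottom to top, and through each row from left to right.

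A \emph{tableau} $\bT$ is a bijective filling of the boxes with $1,\dots,N$. The
row and the content of the box containing $i$ are denoted by $\row_\bT[i]$ and
$\CT_\bT[i]$, and $\bT s_i$ is the tableau with $i$ and $i+1$ exchanged. The set
$\tab_\tau$ consists of the tableaux that decrease from left to right in rows and
from bottom to top in columns. If $i$ and $i+1$ share a column of
$\bS\in\tab_\tau$, then $i+1$ lies directly below $i$. If they share neither a
row nor a column, then $\bS s_i\in\tab_\tau$ and their contents differ by at
least $2$.

\subsection{The Hecke algebra and bases of isotype $\tau$}

The generators $T_1,\dots,T_{N-1}$ of $\mathcal H_N(t)$ satisfy the braid
relations and $(T_i+1)(T_i-t)=0$. Their action on polynomials in $x_1,\dots,x_N$
is
\[
fT_i=(1-t)x_{i+1}\frac{f-fs_i}{x_i-x_{i+1}}+t\,fs_i,
\]
where $s_i$ exchanges $x_i$ and $x_{i+1}$. We abbreviate
\[
A(\rho)=\frac{t-1}{1-\rho},\qquad B(\rho)=\frac{(1-t\rho)(t-\rho)}{(1-\rho)^2}.
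\]

\begin{Definition}\label{isotype}
Linearly independent homogeneous polynomials $f_\bS$, $\bS\in\tab_\tau$, of the
same degree form a \emph{basis of isotype $\tau$} if the following hold for all
$\bS$ and $1\leq i<N$, with $\rho=t^{\CT_\bS[i+1]-\CT_\bS[i]}$.
\begin{enumerate}
\item[(I)] If $i$ and $i+1$ share a row, then $f_\bS T_i=tf_\bS$.
\item[(II)] If $i$ and $i+1$ share a column, then $f_\bS T_i=-f_\bS$.
\item[(III)] If they share neither and $\row_\bS[i]<\row_\bS[i+1]$, then
$f_\bS T_i=A(\rho)f_\bS+f_{\bS s_i}$.
\item[(IV)] If they share neither and $\row_\bS[i]>\row_\bS[i+1]$, then
$f_\bS T_i=A(\rho)f_\bS+B(\rho)f_{\bS s_i}$.
\end{enumerate}
\end{Definition}

These are the seminormal formulas for the irreducible $\mathcal H_N(t)$-module
indexed by $\tau$.

\subsection{Macdonald polynomials and singularity}

Let $(f\pi)(x)=f(qx_N,x_1,\dots,x_{N-1})$. The Cherednik operators $\xi_i$, the
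Dunkl operators $\mathcal D_i$ and the Jucys--Murphy elements $\phi_i$ are
defined by
\[
\xi_N=t^{N-1}T_{N-1}^{-1}\cdots T_1^{-1}\pi,\qquad
f\mathcal D_N=\frac{f-f\xi_N}{x_N},\qquad \phi_N=1,
\]
together with a recursion common to the three families:
\begin{equation}\label{rec}
Y_i=t^{-1}T_iY_{i+1}T_i,\qquad 1\leq i<N,\quad Y\in\{\xi,\mathcal D,\phi\}.
\end{equation}
For given values of $q$ and $t$, a polynomial $f$ is \emph{singular} if
$f\mathcal D_i=0$ for all $i$. The condition $f\xi_i=f\phi_i$ for all $i$ is also
used as a definition in~\cite{CD}, and we shall verify both.

We need the following standard facts, in which $q$ and $t$ are indeterminates.
See~\cite{BF}, and~\cite{DL12} for the normalization by the Yang--Baxter graph
used here and in~\cite{CD}.

\begin{Proposition}[\cite{BF,DL12}]\label{generic}
Let $\alpha$ be a composition.
\begin{enumerate}
\item[(a)] The difference $x^\alpha\xi_i-\zeta_\alpha(i)x^\alpha$ is a
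$\mathbb Z[q,t^{\pm1}]$-linear combination of monomials $x^\beta$ with
$\alpha\rhd\beta$.
\item[(b)] The nonsymmetric Macdonald polynomial $M_\alpha$ satisfies
$M_\alpha\xi_i=\zeta_\alpha(i)M_\alpha$ for all $i$. It is the sum of a term
$q^at^bx^\alpha$, with $a,b\in\mathbb Z$, and a $\mathbb Q(q,t)$-linear
combination of monomials $x^\beta$ with $\alpha\rhd\beta$.
\item[(c)] For $1\leq i<N$ and $\rho=\zeta_\alpha(i+1)/\zeta_\alpha(i)$,
\begin{equation}\label{action}
M_\alpha T_i=
\begin{cases}
tM_\alpha&\text{if }\alpha_i=\alpha_{i+1},\\
A(\rho)M_\alpha+M_{\alpha s_i}&\text{if }\alpha_i<\alpha_{i+1},\\
A(\rho)M_\alpha+B(\rho)M_{\alpha s_i}&\text{if }\alpha_i>\alpha_{i+1}.
\end{cases}
\end{equation}
\end{enumerate}
\end{Proposition}

Let $\mathcal O\subset\mathbb Q(q,t)$ be the ring of fractions that can be
written with a denominator not vanishing at $\varpi$. A polynomial has \emph{no
poles at $\varpi$} if its coefficients lie in $\mathcal O$. Any identity with
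coefficients in $\mathcal O$ may be evaluated at $\varpi$.

\section{The quasistaircase labels at the special value}\label{labels}

The two computations of this section are also made in \cite[Section~3]{CD}. We
include their proofs for completeness.

\begin{Lemma}\label{lattice}
For integers $a$ and $b$, we have $q^at^b=1$ at $\varpi$ if and only if $(a,b)$
is an integer multiple of $(m,n)$.
\end{Lemma}

\begin{proof}
The value of $q^at^b$ is $\omega^au^{(bm-an)/g}$. Since $\omega$ is a root of
unity and $u$ is not, it equals $1$ exactly when $bm=an$ and $\omega^a=1$. The
first condition says that $(a,b)=j(m/g,n/g)$ with $j\in\mathbb Z$. The second
then says that $g$ divides $j$.
\end{proof}

Put $h(1)=0$ and $h(r)=d+r-2$ for $r\geq2$, and define the label of an arbitrary
tableau $\bT$ of shape $\tau$ by
\[
\alpha(\bT)_i=m\,h(\row_\bT[i]).
\]
Clearly $\alpha(\bT s_i)=\alpha(\bT)s_i$. As $h$ is strictly increasing, a
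tableau with decreasing rows is determined by its label.

\begin{Lemma}\label{content}
If the rows of $\bT$ are decreasing, then $\zeta_{\alpha(\bT)}(i)=t^{\CT_\bT[i]}$
at $\varpi$ for all $i$.
\end{Lemma}

\begin{proof}
The sorting sequence of $\alpha(\bT)$ consists of the entries of $\bT$ in reading
order. In that order the box $(r,c)$ has position
$p=\tau_1+\dots+\tau_{r-1}+c=nh(r)+c-r+1$. If this box contains $i$, then
\eqref{spec} gives $\zeta_{\alpha(\bT)}(i)=(q^mt^n)^{h(r)}t^{c-r}$, which is
$t^{c-r}$ at $\varpi$.
\end{proof}

\section{The isolation property}\label{isolation}

\begin{Definition}
A composition $\alpha$ is \emph{isolated} if no other composition (with $N$
entries) has the same spectral vector at $\varpi$.
\end{Definition}

The next lemma is the known criterion mentioned in the introduction.

\begin{Lemma}\label{nopoles}
If $\alpha$ is isolated, then $M_\alpha$ has no poles at $\varpi$.
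\end{Lemma}

\begin{proof}
Write $M_\alpha=\sum_\beta C_\beta x^\beta$. If some coefficient is not in
$\mathcal O$, choose $\beta$ maximal for $\rhd$ with $C_\beta\notin\mathcal O$.
Then $\beta\neq\alpha$, so $\zeta_\alpha(i)-\zeta_\beta(i)$ is a unit of
$\mathcal O$ for some $i$. Compare the coefficients of $x^\beta$ in
$M_\alpha\xi_i=\zeta_\alpha(i)M_\alpha$. By Proposition~\ref{generic}(a), the
product $(\zeta_\alpha(i)-\zeta_\beta(i))C_\beta$ is a
$\mathbb Z[q,t^{\pm1}]$-linear combination of the $C_{\beta'}$ with
$\beta'\rhd\beta$. Hence $C_\beta\in\mathcal O$, a contradiction.
\end{proof}

The following separation result is proved in Section~\ref{lists}.

\begin{Theorem}\label{isolated}
Let $\bS\in\tab_\tau$. Suppose that $\bT=\bS$, or that $\bT=\bS s_i$ where $i$
and $i+1$ share a column of $\bS$. Then $\alpha(\bT)$ is isolated.
\end{Theorem}

\subsection{Deduction of Theorem~\ref{main}}

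By Theorem~\ref{isolated} and Lemma~\ref{nopoles}, each $M_{\alpha(\bS)}$ with
$\bS\in\tab_\tau$ has a specialization $f_\bS$ at $\varpi$. The $f_\bS$ are
homogeneous of the same degree. They are linearly independent, since they have
distinct leading monomials $x^{\alpha(\bS)}$ with nonzero coefficients.

Now take $\alpha=\alpha(\bS)$ in \eqref{action}. The entries $\alpha_i$ and
$\alpha_{i+1}$ compare in the same way as $\row_\bS[i]$ and $\row_\bS[i+1]$, and
$\rho$ specializes to $t^{\CT_\bS[i+1]-\CT_\bS[i]}$ by Lemma~\ref{content}. This
value is never $1$, so $A(\rho),B(\rho)\in\mathcal O$. If $i$ and $i+1$ do not
share a column, then \eqref{action} specializes to (I), (III) or (IV). If they
share a column, then $\alpha_i>\alpha_{i+1}$ and $\rho$ specializes to $t$. In
this case $M_{\alpha s_i}=M_{\alpha(\bS s_i)}$ has no poles at $\varpi$, again by
Theorem~\ref{isolated} and Lemma~\ref{nopoles}. Since $A(t)=-1$ and $B(t)=0$, we
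obtain (II). Thus the $f_\bS$ form a basis of isotype $\tau$, and their span $W$
is stable under every $T_i$.

Each $\bS\in\tab_\tau$ has $N$ in the box $(1,1)$, so $f_\bS\xi_N=f_\bS$ by
Lemma~\ref{content}. Therefore $\mathcal D_N$ and $\xi_N-\phi_N$ vanish on $W$.
Since $WT_i\subseteq W$, descending induction with \eqref{rec} shows that
$\mathcal D_i$ and $\xi_i-\phi_i$ vanish on $W$ for all $i$.\qed

\section{Admissible lists for the quasistaircase partitions}\label{lists}

Let $z_1,\dots,z_N$ be a list of the boxes of $\tau$ in which each box occurs
once. Write $z_p=(r_p,c_p)$, and let $\gamma_p=c_p-r_p$ be the content of $z_p$.
We shall see that a composition with the same spectral vector as $\alpha(\bT)$
gives a list of the following kind.

\begin{Definition}\label{admissible}
The list is \emph{admissible} if it has these three properties.
\begin{enumerate}
\item[(L1)] $\gamma_p\equiv p-1\pmod n$ for all $p$.
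\item[(L2)] $\gamma_1\leq0$, and $\gamma_{p+1}\leq\gamma_p+1$ for all $p<N$.
\item[(L3)] At most one index $p$ satisfies both $\gamma_{p+1}=\gamma_p+1$ and
$r_{p+1}<r_p$. For such an index, which we call \emph{exceptional}, the box
$z_{p+1}$ lies directly below $z_p$.
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{rigid}
Every admissible list is in reading order.
\end{Proposition}

\begin{proof}
\emph{The case $d=1$.} All rows have length $n-1$, except that the top one may be
shorter. Hence the position of $z_p$ in the reading order is
\[
\sigma(p)=(r_p-1)(n-1)+c_p\equiv\gamma_p+1\equiv p\pmod n .
\]
We must show that the permutation $\sigma$ of $\{1,\dots,N\}$ is increasing.

Let $p<N$ be an index that is not exceptional. If $\gamma_{p+1}=\gamma_p+1$, then
$z_{p+1}$ is the right neighbor of $z_p$ or lies in a higher row. Otherwise
$\gamma_p-\gamma_{p+1}\geq n-1$ by (L1) and (L2), and so
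\[
r_{p+1}-r_p=(\gamma_p-\gamma_{p+1})+(c_{p+1}-c_p)\geq(n-1)-(n-2)=1 .
\]
In both cases $\sigma(p)<\sigma(p+1)$.

Suppose now that there is an exceptional index $p$. Then
$\sigma(p)-\sigma(p+1)=n-1$, and
\[
\sigma(1)<\dots<\sigma(p)>\sigma(p+1)<\dots<\sigma(N).
\]
The value $\sigma(p)$ exceeds at least $p$ other values, so $\sigma(p)>p$, and
the congruence gives $\sigma(p)\geq p+n$. The value $\sigma(p+1)$ is smaller than
at least $N-p$ other values, so $\sigma(p+1)\leq p$. Thus
$\sigma(p)-\sigma(p+1)\geq n$, a contradiction. Hence no index is exceptional,
and $\sigma$ is increasing.

\smallskip
\emph{The case $d>1$.} Boxes outside the first row have content at most $n-3$.
So for $n-2\leq j\leq dn-2$, the only box of content $j$ is $(1,j+1)$. Given $j$
with $n-1\leq j\leq dn-2$, let $p$ be the first index with $\gamma_p\geq j$. By
(L2) we have $p>1$, $\gamma_{p-1}=j-1$ and $\gamma_p=j$. That is,
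$z_{p-1}=(1,j)$ and $z_p=(1,j+1)$. Therefore
\[
(1,n-1),\ (1,n),\ \dots,\ (1,dn-1)
\]
are consecutive terms of the list.

Delete the boxes $(1,n),\dots,(1,dn-1)$. What remains is a list of the boxes of
$\big((n-1)^K,\nu_K\big)$ with the same first term. It satisfies (L1), because we
removed $(d-1)n$ consecutive terms. The only possible new pair of adjacent terms
begins with $(1,n-1)$, whose content exceeds that of every other remaining box,
so (L2) and (L3) hold as well. By the case $d=1$, the shorter list is in reading
order. Restoring the deleted boxes right after $(1,n-1)$ shows that the original
list is in reading order too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{isolated}]
The entries of any two boxes compare in the same way in $\bS$ and in $\bS s_i$,
unless these entries are $i$ and $i+1$. In particular, the rows of $\bT$ are
decreasing.

Let $\beta$ be a composition with $\zeta_\beta=\zeta_{\alpha(\bT)}$ at $\varpi$.
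Let $k_1,\dots,k_N$ be the sorting sequence of $\beta$, and let $z_p=(r_p,c_p)$
be the box of $\bT$ containing $k_p$. By \eqref{spec} and Lemma~\ref{content}, we
have $q^{\beta_{k_p}}t^{p-1}=t^{\gamma_p}$ at $\varpi$. So Lemma~\ref{lattice}
and \eqref{sort} give integers $0\leq b_1\leq\dots\leq b_N$ such that
\begin{equation}\label{levels}
\beta_{k_p}=mb_p,\qquad \gamma_p=p-1-nb_p .
\end{equation}
Properties (L1) and (L2) follow at once.

To check (L3), suppose that $\gamma_{p+1}=\gamma_p+1$ and $r_{p+1}<r_p$. Then
$c_{p+1}\leq c_p$, so in $\bS$ the entry of $z_{p+1}$ is larger than the entry of
$z_p$. On the other hand, $b_p=b_{p+1}$ by \eqref{levels}, and so $k_p>k_{p+1}$
by \eqref{sort}. Thus in $\bT$ the entry of $z_{p+1}$ is the smaller one. It
follows that $\bT=\bS s_i$, and that $z_p$ and $z_{p+1}$ are the upper and the
lower of the two vertically adjacent boxes containing $i$ and $i+1$. This
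determines $p$ and proves (L3).

By Proposition~\ref{rigid}, the list is in reading order. Hence
$p=nh(r_p)+\gamma_p+1$, as in the proof of Lemma~\ref{content}. Comparison with
\eqref{levels} gives $b_p=h(r_p)$ for all $p$, which says that
$\beta=\alpha(\bT)$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Concluding remarks}\label{conclusion}

The argument is short because a competing composition $\beta$ is required from
the start to have exactly $N$ entries. This is what turns it into a list of the
boxes of $\tau$, and makes $\sigma$ a permutation. The analysis
in~\cite[Section~6]{CD} allows competitors of any length. It finds a unique one
for each extremal tableau, and then observes that this one needs more than $N$
variables. We do not recover those longer compositions, since
Theorem~\ref{main} does not depend on them.

Theorem~\ref{isolated} makes no assumption that $\alpha(\bT)\rhd\beta$, so it
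also gives a uniqueness statement. At $\varpi$, any polynomial $f$ with
$f\xi_i=t^{\CT_\bS[i]}f$ for all $i$ is a multiple of $f_\bS$. Indeed, after
subtracting a multiple of $f_\bS$ we may assume that $x^{\alpha(\bS)}$ does not
occur in $f$. If $f\neq0$, then Proposition~\ref{generic}(a) shows that a
$\rhd$-maximal exponent of $f$ has the same spectral vector as $\alpha(\bS)$,
which is impossible.

Our last example illustrates the construction, and shows that (L3) cannot be
relaxed to allow two exceptional indices.

\begin{Example}
Take $m=1$, $n=3$, $d=2$ and $\tau=(5,2)$, so that $q=t^{-3}$. Let $\bT$ have
first row $5,4,3,2,1$ and second row $7,6$. Its rows decrease, but two of its
columns are out of order. The compositions
\[
\alpha(\bT)=(0,0,0,0,0,2,2)\qquad\text{and}\qquad\beta=(0,0,0,0,2,0,2)
\]
both have spectral vector $\big[t^4,t^3,t^2,t,1,1,t^{-1}\big]$ at $\varpi$. The
sorting sequence of $\beta$ is $6,4,3,2,1,7,5$, and it gives the list
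\[
(2,2),\ (1,2),\ (1,3),\ (1,4),\ (1,5),\ (2,1),\ (1,1)
\]
with contents $0,1,2,3,4,-1,0$. This list satisfies (L1) and (L2), and it moves
to the box directly below at both $p=1$ and $p=6$. Deleting $(1,3)$, $(1,4)$ and
$(1,5)$ leaves the permutation $\sigma=4231$, written in one-line notation. It
preserves residues modulo $3$ and has two descents, each of size $n-1=2$.
\end{Example}

\end{document}
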